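\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[H\"older regularity for anisotropic nonlocal equations]
{H\"older regularity for anisotropic nonlocal equations:\\ a short proof and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

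\begin{abstract}
We consider bounded harmonic functions for the system $dX_t=A(X_{t-})\,dZ_t$, where the
coordinates of $Z$ are independent symmetric stable processes of orders $\alpha_j\in(0,2)$.
Chaker stated a scale-invariant H\"older estimate for continuous non-degenerate $A$.
We show that this statement is false, already for a constant $2\times2$ matrix.
By a short maximum principle argument we prove it when $A$ is block triangular with respect to
the orders. This includes equal orders and diagonal matrices, and the condition is necessary if
$A$ is constant or $d=2$. The same argument gives a corrected estimate for all $A\in C^\gamma$
with $\gamma>1-\amin/\amax$. Below this threshold there is in general no a-priori modulus of
continuity.
\end{abstract}
\maketitle

{\small\textbf{AMS 2010 Mathematics Subject Classification:} Primary 60J75; Secondary 60H10, 35B65, 60G52}

{\small\textbf{Keywords:} Jump processes, Harmonic functions, H\"older continuity, Doubling of variables, Anisotropy}

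\section{Introduction}

Systems driven by independent one-dimensional stable processes are among the simplest models
with a singular and anisotropic jump kernel. A basic question is whether their bounded harmonic
functions are H\"older continuous. For diffusions in non-divergence form, such estimates go back
to Krylov and Safonov \cite{KS}. Bass and Levin \cite{BL} obtained them for kernels comparable to
that of an isotropic stable process, and Bass and Chen \cite{BC2} for systems whose driving
processes have a common order. Chaker \cite{Ch} stated an extension to different orders.
The arguments in \cite{BC2} and \cite{Ch} rest on a support theorem and on the Krylov--Safonov
covering technique. The proof given here needs neither. It does not cover the full statement of
\cite{Ch}, and no proof can: \emph{that statement is false without a further hypothesis on the
coefficients.}

Let $d\ge2$, and let $Z^1,\dots,Z^d$ be independent L\'evy processes with
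$\E e^{i\xi Z^j_t}=e^{-t|\xi|^{\alpha_j}}$, where $\alpha_j\in(0,2)$. Their L\'evy measures are
$\nu_j(dt)=c_{\alpha_j}|t|^{-1-\alpha_j}dt$. Given $A:\R^d\to\R^{d\times d}$ with columns
$a_1,\dots,a_d$, the system $dX_t=A(X_{t-})\,dZ_t$ is associated with the operator
\begin{equation}\label{eq:L}
\LL f(x)=\sum_{j=1}^d\Delta_j^{a_j(x)}f(x),\qquad
\Delta_j^{v}f(x):=\int_0^\infty\big[f(x+tv)+f(x-tv)-2f(x)\big]\,\nu_j(dt).
\end{equation}
Our standing hypotheses are those of \cite{Ch}.

\begin{assumption}\leavevmode
\begin{enumerate}
\item[(i)] $A(x)$ is invertible for all $x$.
\item[(ii)] $A$ and $A^{-1}$ are bounded and continuous.
\item[(iii)] For each $x$, the martingale problem for $(\LL,C_b^2(\R^d))$ started at $x$ has
exactly one solution $\PP^x$ on the Skorokhod space.
\end{enumerate}
\end{assumption}

The coordinate process $X$ is then strong Markov under $(\PP^x)$, see \cite[Section 4.4]{EK}.

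\subsection*{Notation}
We write $\amin$ and $\amax$ for the smallest and the largest order, and $\kappa=\amax/\amin$.
Vectors and matrices carry the Euclidean norm of their entries. A \emph{modulus} is a
nondecreasing function $\varpi:[0,\infty)\to[0,\infty)$ with $\varpi(0+)=0$. The positive
constants $c$ and $C$ may change from line to line.

\begin{definition}
For $r\in(0,1]$ and $k>0$ let
\[
M_r^k(x)=\prod_{i=1}^d\big(x_i-kr^{\amax/\alpha_i},\,x_i+kr^{\amax/\alpha_i}\big),
\qquad M_r(x)=M_r^1(x).
\]
A matrix $B$ is called \emph{triangular} if $B_{ij}=0$ whenever $\alpha_i<\alpha_j$.
\end{definition}

If the coordinates are sorted by their orders, these are block triangular matrices. Hence the
inverse of an invertible triangular matrix is triangular. Diagonal matrices are triangular, and
if all orders agree, then every matrix is.

Theorem 1.2 of \cite{Ch} (we refer to the arXiv version) asserts that, under the Assumption, every
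bounded function $h$ which is harmonic in $M_r^{1+s}(x_0)$ satisfies
\begin{equation}\label{eq:claim}
|h(x)-h(y)|\le c_1\Big(\frac{|x-y|}{r^{\kappa}}\Big)^{\beta}\sup_{\R^d}|h|,
\qquad x,y\in M_r(x_0).
\end{equation}
Here $c_1,\beta>0$ are independent of $h$ and $r$, and depend on $A$ through its bounds and its
modulus of continuity on $M_r^{1+s}(x_0)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r\in(0,1]$, $s>0$, $x_0\in\R^d$ and $M=M_r^{1+s}(x_0)$. Let $|A|,|A^{-1}|\le\Lambda$ on $M$,
and put
\[
\mu=\max\{\alpha_j/\alpha_i:\ A_{ij}\not\equiv0\text{ on }M\}\in[1,\kappa].
\]
Suppose that, for a modulus $\varpi$, one of the following holds for all $x,y\in M$:
\begin{enumerate}
\item[(a)] $A(x)$ is triangular (so that $\mu=1$) and $|A(x)-A(y)|\le\varpi(|x-y|)$;
\item[(b)] $|a_j(x)-a_j(y)|\le\varpi(|x-y|)\,|x-y|^{1-\amin/\alpha_j}$ for $j=1,\dots,d$.
\end{enumerate}
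Then every bounded function $h$ which is harmonic in $M$ satisfies
\[
|h(x)-h(y)|\le c_1\Big(\frac{|x-y|}{r^{\kappa\mu}}\Big)^{\beta}\sup_{\R^d}|h|,
\qquad x,y\in M_r(x_0),
\]
where $\beta=\amin/(4\kappa)$ and $c_1$ depends only on $d$, the orders, $s$, $\Lambda$ and $\varpi$.
\end{theorem}

Case (a) is exactly \eqref{eq:claim} for continuous triangular $A$, with an exponent that does
not depend on $A$. It contains the H\"older estimate of \cite{BC2} for equal orders, and the case
of diagonal matrices. Case (b) applies to every $A\in C^\gamma$ with $\gamma>1-1/\kappa$, and in
particular to every Lipschitz $A$. The second result shows that the restrictions are needed.

\begin{theorem}\label{thm:counter}\leavevmode
\begin{enumerate}
\item[(1)] Suppose that $A$ is constant, or that the orders take only two values. If $A(x_0)$ is
not triangular, then there are no $s,c_1,\beta>0$ for which \eqref{eq:claim} holds for all $r$ and
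$h$. For constant $A$, this remains so when $r^\kappa$ is replaced by $r^{\kappa'}$ with any
$\kappa'<\kappa\mu$.
\item[(2)] Let $d=5$, $\alpha_1>\alpha_2=\dots=\alpha_5$ and $0<\gamma<1-1/\kappa$. There is an
$r\in(0,1]$ such that for all small $\eps>0$ the following exist: a smooth $A_\eps$ satisfying the
Assumption, with $A_\eps$ and $A_\eps^{-1}$ bounded in $C^\gamma(\R^5)$ uniformly in $\eps$;
a function $0\le h_\eps\le1$, harmonic in $M_r^2(0)$ for the corresponding process; and points
with $|x_\eps|=|y_\eps|=3\eps$ and $h_\eps(x_\eps)-h_\eps(y_\eps)\ge1/5$.
\end{enumerate}
\end{theorem}

So if $A$ is constant or $d=2$, case (a) covers \emph{all} coefficients for which
\eqref{eq:claim} is true at every point and scale. By (2), the general statement cannot be
repaired by changing its dependence on $r$. We do not decide the endpoint $\gamma=1-1/\kappa$, nor
whether examples like (2) exist for $d\le4$.

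The simplest instance of (1) is $d=2$, $\alpha_1>\alpha_2$, $dX^1=dZ^2$, $dX^2=dZ^1$. This process
crosses the short side of $M_r$ in a time of order $r^{\kappa\alpha_1}$, during which $X^1$ moves
only by about $r^{\kappa^2}\ll r^\kappa$. The proof in \cite{Ch} treats $r=1$ and then rescales.
But the dilation of $M_r$ onto $M_1$, with the matching time change, multiplies $A_{ij}$ by
$r^{\amax(1/\alpha_j-1/\alpha_i)}$, and this factor is unbounded when $\alpha_i<\alpha_j$.

We now describe related work and the origin of the method. Condition (iii) is proved in \cite{BC1}
for equal orders and in \cite{Ch2} for diagonal $A$. For equal orders and Lipschitz $A$, H\"older
estimates for the semigroup are obtained in \cite{CHZ} by Littlewood--Paley theory. For different
orders, the closest result is due to Kulczycki, Kulik and Ryznar \cite{KKR}. By a parametrix
construction they prove weak uniqueness and H\"older regularity of the semigroup for
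$A\in C^\gamma$ with $\gamma>\kappa-1$. They also show, by a time-dependent example, that
off-diagonal entries can change the short-time behavior of the density.

We double the variables, following Ishii and Lions \cite{IL}. This method was adapted to nonlocal
equations in \cite{BCI,BCCI}. The nonlocal ellipticity condition of \cite{BCI} asks for jumps in
narrow cones around every direction, which \eqref{eq:L} does not provide. We get around this by
pairing the jumps at the two points through a cyclic shift of a long interval. This is a variant
of the refined basic coupling of Luo and Wang \cite{LuW}, which exchanges jumps in pairs and was
used in \cite{LiW} to prove regularity of semigroups. The evaluation of $\LL$ at contact points in
Lemma \ref{lem:touch} follows an idea of Caffarelli and Silvestre \cite{CS}. In Theorem
\ref{thm:counter}(2) a rough coefficient overpowers a weak noise, as in the non-uniqueness example
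of Tanaka, Tsuchiya and Watanabe \cite{TTW}.

\subsection*{Structure of the article}
Section \ref{sec:aux} collects three elementary lemmas. Section \ref{sec:two} contains the main
step, an inequality for $\LL$ at a two-point maximum. Theorem \ref{thm:main} is deduced in Section
\ref{sec:proof}; apart from general facts on martingale problems, its proof quotes nothing.
The counterexamples are constructed in Section \ref{sec:counter}.

\section{Definitions and auxiliary results}\label{sec:aux}

Let $\tau_U=\inf\{t\ge0:X_t\notin U\}$. For bounded Borel $f$ and $\lambda>0$ put
\[
P_tf(x)=\E^xf(X_t),\qquad R_\lambda f=\int_0^\infty\lambda e^{-\lambda t}P_tf\,dt .
\]
Note the normalization $R_\lambda1=1$. A change of variables in \eqref{eq:L} gives
\begin{equation}\label{eq:scale}
\Delta_j^{bv}=|b|^{\alpha_j}\Delta_j^v,\qquad b\in\R .
\end{equation}

\begin{definition}
A bounded Borel function $h$ on $\R^d$ is \emph{harmonic} in an open set $D$ if
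$h(X_{t\wedge\tau_U})$ is a $\PP^x$-martingale whenever $U\Subset D$ is open and $x\in U$.
\end{definition}

\begin{lemma}\label{lem:cutoff}
Let $U=\prod_i(z_i-\ell_i,z_i+\ell_i)$. There is a nonnegative $\psi\in C_b^2(\R^d)$ with
$\psi(z)=0$ and $\psi\ge1$ outside $U$, such that
\[
|\LL\psi(x)|\le C\sum_{i,j}\big|A_{ij}(x)/\ell_i\big|^{\alpha_j}
\qquad\text{and}\qquad
\PP^z(\tau_U\le t)\le t\sup_U|\LL\psi| .
\]
The constant $C$ depends only on the orders.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ outside $(-1,1)$, and set
$\psi(x)=\sum_i\chi((x_i-z_i)/\ell_i)$. The first bound follows from \eqref{eq:scale}. The second
follows from $\PP^z(\tau_U\le t)\le\E^z\psi(X_{t\wedge\tau_U})$ and Dynkin's formula.
\end{proof}

The next lemma is a standard consequence of uniqueness.

\begin{lemma}\label{lem:feller}
If $f\in C_b(\R^d)$, then $R_\lambda f\in C_b(\R^d)$.
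\end{lemma}

\begin{proof}
Let $x_n\to x$. Lemma \ref{lem:cutoff} with all $\ell_i$ large shows that, for every $t_0$,
\[
\lim_{R\to\infty}\sup_n\PP^{x_n}\Big(\sup_{t\le t_0}|X_t|>R\Big)=0 .
\]
Moreover $\LL$ maps $C_b^2$ into $C_b$, by dominated convergence. Under these two conditions, a
sequence of solutions of the martingale problem is relatively compact and its limit points are
again solutions \cite[Lemma 4.5.1 and Remark 4.5.2]{EK}. By (iii), $\PP^{x_n}\to\PP^x$ weakly.
Hence $P_tf(x_n)\to P_tf(x)$ for all but countably many $t$, and we integrate in $t$.
\end{proof}

We say that $u\in C_b(\R^d)$ is \emph{touched from above} at $x$ if there is a function $\varphi$
of class $C^2$ near $x$ with $\varphi\ge u$ near $x$ and $\varphi(x)=u(x)$. The second differences
of $u$ in \eqref{eq:L} are then at most $C(t^2\wedge1)$, so $\LL u(x)\in[-\infty,\infty)$ is well
defined. Touching from below is defined symmetrically.

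\begin{lemma}\label{lem:touch}
Let $f\in C_b(\R^d)$ and $u=R_\lambda f$. If $u$ is touched from above at $x$, then
$\LL u(x)\ge\lambda(u-f)(x)$. If it is touched from below, the reverse inequality holds.
\end{lemma}

\begin{proof}
Gluing the touching function to the constant $\sup u$, we may assume that $\varphi\in C_b^2(\R^d)$
and that $k:=\varphi-u\ge0$ everywhere. Since $k$ is continuous, there are $k_n\in C_c^\infty$ with
$0\le k_n\le k$ and $k_n\to k$ pointwise. Then $\varphi-k_n\ge u$, with equality at $x$. The Markov
property gives $P_tu-u=\lambda\int_0^tP_{t'}(u-f)\,dt'$, and so
\[
\LL(\varphi-k_n)(x)=\lim_{t\downarrow0}\frac{P_t(\varphi-k_n)(x)-u(x)}{t}
\ge\lim_{t\downarrow0}\frac{P_tu(x)-u(x)}{t}=\lambda(u-f)(x).
\]
As $k_n\ge0$ and $k_n(x)=0$, Fatou's lemma yields $\LL k(x)\le\liminf_n\LL k_n(x)$. This proves the
first claim. For the second, replace $f$ by $-f$.
\end{proof}

\section{The two-point estimate}\label{sec:two}

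In this section and the next we assume the hypotheses of Theorem \ref{thm:main}. Constants depend
only on $d$, the orders, $s$, $\Lambda$ and $\varpi$. Put $\sigma_i=\alpha_i$ in case (a) and
$\sigma_i=\amin$ in case (b), and define
\[
D_\rho=\operatorname{diag}\big(\rho^{1/\sigma_1},\dots,\rho^{1/\sigma_d}\big),\qquad
N(w)=\Big(\sum_i|w_i|^{2\sigma_i/\amin}\Big)^{\amin/2},\qquad
\phi=N^\theta,\qquad \theta=\frac1{2\kappa}.
\]
Then $N(D_\rho w)=\rho N(w)$. The exponents $2\sigma_i/\amin$ are at least $2$, so $\phi$ is $C^2$
away from the origin. We also have
\begin{equation}\label{eq:gauge}
|w_i|\le N(w)^{1/\sigma_i},\qquad
\phi(w)\le C(1+|w|)^{\amin/2},\qquad
N(w)\le|w|^{\amin}\ \text{ if }|w|\le1 .
\end{equation}

\begin{proposition}\label{prop:two}
There are $\rho_0\in(0,1]$ and $c_0>0$ with the following property. Let $u,v\in C_b(\R^d)$ and
$K>0$. Suppose that $u(x')-v(y')-K\phi(x'-y')$ attains its maximum over $\R^d\times\R^d$ at
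$(x,y)\in M\times M$, and that $0<\rho:=N(x-y)\le\rho_0$. Then
\[
\LL u(x)-\LL v(y)\le-c_0K\rho^{\theta-1}.
\]
\end{proposition}

The left side is well defined, since $u$ is touched from above at $x$ and $v$ from below at $y$.

\begin{proof}
\emph{Step 1: Rescaling.} Let $w=D_\rho^{-1}(x-y)$, so that $\phi(w)=1$. Let $p_j$ and $q_j$ be
the columns of $D_\rho^{-1}A(x)D_\rho$ and $D_\rho^{-1}A(y)D_\rho$, and let
$m_j=\rho^{1-\alpha_j/\sigma_j}\ge1$. We claim that the matrix $(p_1,\dots,p_d)$ and its inverse
have norm at most $\Lambda$, and that
\begin{equation}\label{eq:small}
m_j|p_j-q_j|^{\alpha_j}\le\varpi(|x-y|)^{\alpha_j}.
\end{equation}
In case (a) we have $m_j=1$, and conjugation multiplies the entry $(i,j)$ by
$\rho^{1/\alpha_j-1/\alpha_i}$. It therefore does not increase the norm of the triangular matrices
$A(x)$, $A(x)^{-1}$ and $A(x)-A(y)$. In case (b), $D_\rho$ is a multiple of the identity and
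$\rho=|x-y|^{\amin}$, so \eqref{eq:small} is the hypothesis. By \eqref{eq:gauge}, the right side of
\eqref{eq:small} is as small as we wish if $\rho_0$ is small.

\emph{Step 2: Pairing equal jumps.} For $t\in\R$ let
\[
U_j(t)=\frac{u(x+tD_\rho p_j)-u(x)}{K\rho^\theta},\qquad
V_j(t)=\frac{v(y+tD_\rho q_j)-v(y)}{K\rho^\theta}.
\]
Since $(x,y)$ is a maximum point,
\begin{equation}\label{eq:max}
U_j(t)-V_j(t')\le\phi(w+tp_j-t'q_j)-1\qquad\text{for all }t,t'\in\R .
\end{equation}
In particular
\[
G_j(t):=\phi\big(w+t(p_j-q_j)\big)-1-U_j(t)+V_j(t)\ge0 .
\]
We have $D_\rho p_j=\rho^{1/\sigma_j}a_j(x)$ and $D_\rho q_j=\rho^{1/\sigma_j}a_j(y)$. Hence
\eqref{eq:scale} gives
\begin{equation}\label{eq:identity}
\LL u(x)-\LL v(y)=K\rho^{\theta-1}\sum_jm_j\Big(\Delta_j^{p_j-q_j}\phi(w)-\int_\R G_j\,d\nu_j\Big).
\end{equation}
The function $\phi$ is $C^2$ near the compact set $\{N=1\}$ and grows at most with the power
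$\amin/2<\alpha_j$. Thus $|\Delta_j^e\phi(w)|\le C$ for unit vectors $e$, and so
$|\Delta_j^{p_j-q_j}\phi(w)|\le C|p_j-q_j|^{\alpha_j}$. In view of \eqref{eq:small},
\eqref{eq:identity} and $m_j\ge1$, it remains to find one index $j$ with $\int G_j\,d\nu_j\ge c$,
where $c$ does not depend on the choice of a small $\rho_0$.

\emph{Step 3: Shifting the jumps.} Differentiating $\phi(D_bw)=b^\theta$ at $b=1$ shows that
$|\nabla\phi(w)|\ge c$. By Step 1 there is a $j$ with $|p_j\cdot\nabla\phi(w)|\ge c$. Replacing $t$
by $-t$ if necessary, we may assume that $p_j\cdot\nabla\phi(w)\ge c$. By Taylor's formula there
are constants $\eps,\eta\in(0,1)$ with
\[
\phi(w-\eps p_j)\le1-\eta .
\]
Let $L>1$, and for $t\in[0,L)$ let $t'\in[0,L)$ be $t+\eps$ modulo $L$. The map $t\mapsto t'$
preserves Lebesgue measure, so $\int_0^LV_j(t)\,dt=\int_0^LV_j(t')\,dt$. Therefore \eqref{eq:max}
implies
\begin{equation}\label{eq:shift}
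\int_0^LG_j(t)\,dt\ge\int_0^L\Big[\phi\big(w+t(p_j-q_j)\big)-\phi(w+tp_j-t'q_j)\Big]dt .
\end{equation}
With $p_j$ in place of $q_j$, the right side equals
\[
(L-\eps)\big[1-\phi(w-\eps p_j)\big]+\eps\big[1-\phi(w+(L-\eps)p_j)\big]
\ge(L-1)\eta-CL^{\amin/2}.
\]
Since $\amin/2<1$, we can fix a constant $L$ for which this is at least $2$. Now $\phi$ is
uniformly continuous on bounded sets, and $|p_j-q_j|$ is small by \eqref{eq:small}. So the right
side of \eqref{eq:shift} is at least $1$ once $\rho_0$ is small. As $G_j\ge0$, we obtain
$\int G_j\,d\nu_j\ge c_{\alpha_j}L^{-1-\alpha_j}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $T=r^{\mu\amax}\le1$. For $z\in M_r(x_0)$ let $U=M_r^{s/2}(z)\Subset M$, and let $\psi$ be the
function of Lemma \ref{lem:cutoff}. By the definition of $\mu$,
\begin{equation}\label{eq:T}
|\LL\psi|\le C/T\ \text{ on }M,\qquad \PP^z(\tau_U\le t)\le Ct/T .
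\end{equation}

\emph{Step 1: The resolvent.} We show that there is a constant $b$ such that, for all
$\lambda\ge1/T$ and all Borel functions $f$ with $|f|\le1$,
\begin{equation}\label{eq:res}
R_\lambda f(z)-R_\lambda f(z')\le\big(b\lambda N(z-z')\big)^\theta,\qquad z,z'\in M_r(x_0).
\end{equation}
The two terms on the left are integrals of $f$ against probability measures. Approximating $f$ in
$L^1$ of the sum of these measures, we may assume that $f$ is continuous. Then $u=R_\lambda f$ is
continuous by Lemma \ref{lem:feller}, and $|u|\le1$. Let $K=(b\lambda)^\theta$ and
\[
\Phi(x,y)=u(x)-2\psi(x)-u(y)-K\phi(x-y).
\]
Since $\psi(z)=0$, it suffices to prove that $\Phi\le0$.

Suppose not. Wherever $\Phi(x,y)>0$, we have $x\in U$, $x\ne y$ and $K\phi(x-y)<2$. Hence $\Phi$
attains a positive maximum at some $(x,y)$, and $\rho=N(x-y)$ satisfies
\[
0<b\lambda\rho<2^{1/\theta},\qquad\text{so that}\qquad \rho<2^{1/\theta}r^{\amax}/b .
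\]
If $b$ is large, then $\rho\le\rho_0$ and, by \eqref{eq:gauge},
$|x_i-y_i|\le\rho^{1/\alpha_i}\le\frac s2r^{\amax/\alpha_i}$ for all $i$. Thus $x,y\in M$. The
function $u$ is touched from above at $x$ and from below at $y$. Lemma \ref{lem:touch},
\eqref{eq:T} and Proposition \ref{prop:two} give
\[
-C\lambda\le\LL(u-2\psi)(x)-\LL u(y)\le-c_0\,b\lambda\,(b\lambda\rho)^{\theta-1}
\le-c_0\,2^{1-1/\theta}\,b\lambda .
\]
For large $b$ this is a contradiction, which proves \eqref{eq:res}.

\emph{Step 2: Harmonic functions.} We may assume that $|h|\le1$. For $z\in M_r(x_0)$ we have
$h(z)=\E^zh(X_{t\wedge\tau_U})$, so $|h(z)-P_th(z)|\le2\PP^z(\tau_U\le t)\le Ct/T$. Integration
against $\lambda e^{-\lambda t}dt$ gives
\begin{equation}\label{eq:approx}
|h-R_\lambda h|\le\frac{C}{\lambda T}\qquad\text{on }M_r(x_0).
\end{equation}
Let $x,y\in M_r(x_0)$ be distinct, and put
$\delta=|x-y|^{\amin}/T=(|x-y|/r^{\kappa\mu})^{\amin}$. If $\delta\ge1$, the assertion holds with
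$c_1=2$. Otherwise $|x-y|\le1$, and $N(x-y)\le\delta T$ by \eqref{eq:gauge}. Choose
$\lambda=\delta^{-1/2}/T$. Then \eqref{eq:res} and \eqref{eq:approx} yield
\[
|h(x)-h(y)|\le C(\lambda T\delta)^\theta+\frac C{\lambda T}\le C\delta^{\theta/2}.
\]
Since $\amin\theta/2=\beta$, the proof is complete.\qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\begin{proof}[Proof of (1)]
We may take $x_0=0$. Let $M=M_r^{1+s}(0)$ with $r$ small. We test $\LL$ on plane waves, for which
\begin{equation}\label{eq:wave}
\LL f(x)=-f(x)\sum_l|\xi\cdot a_l(x)|^{\alpha_l}\qquad\text{if } f(x)=\cos(\xi\cdot x+b).
\end{equation}
Choose $i,j$ with $A_{ij}(0)\ne0$ such that $\mu_0=\alpha_j/\alpha_i$ is maximal. Then $\mu_0>1$.
If $A$ is constant, then $\mu_0=\mu$, and if there are only two orders, then $\mu_0=\kappa$.

Let $f(x)=\cos(x_i/\ell)$ with $\ell=(1+s)r^{\amax/\alpha_i}$. On $M$ we have $f\ge1/2$, and
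therefore $\LL f\le-cr^{-\mu_0\amax}$ by \eqref{eq:wave}. Dynkin's formula gives
$\E^x\tau_M\le Cr^{\mu_0\amax}$.

Next choose $k$ with $\alpha_k=\amin$, and let $\xi$ be the $k$-th row of $A(0)^{-1}$. Thus
$\xi\cdot a_k(0)=1$, and $\xi\cdot a_l(0)=0$ for $l\ne k$. For $\delta>0$ define
\[
g(x)=\sin(\xi\cdot x/\delta),\qquad h(x)=\E^xg(X_{\tau_M}),\qquad y=\tfrac\pi2\delta\,a_k(0).
\]
Then $|h|\le1$, and $h$ is harmonic in $M$ by the strong Markov property. Dynkin's formula and
\eqref{eq:wave} give
\[
|h-g|\le e:=Cr^{\mu_0\amax}\sum_l\sup_{M}|\xi\cdot a_l/\delta|^{\alpha_l}.
\]
Since $g(y)=1$ and $g(0)=0$, we obtain $h(y)-h(0)\ge1-2e$.

If $A$ is constant, only the term $l=k$ is present. Take $\delta=Kr^{\kappa\mu}$. Then
$e=CK^{-\amin}\le1/4$ for a large $K$ independent of $r$. So for all small $r$ we have
$y\in M_r(0)$, $|y|\le Cr^{\kappa\mu}$ and $h(y)-h(0)\ge1/2$. As $r\to0$, this contradicts
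\eqref{eq:claim} with any power $r^{\kappa'}$, $\kappa'<\kappa\mu$, and in particular with
$r^\kappa$.

If there are two orders, take $\delta=\eta r^\kappa$ with a small fixed $\eta>0$. The terms of $e$
with $\alpha_l=\amin$ are $O(r^{(\kappa-1)\amax})$. Those with $\alpha_l=\amax$ equal
$C\sup_M|\xi\cdot a_l/\eta|^{\amax}$, which tends to $0$ with $r$ by continuity. So for small $r$
we have $h(y)-h(0)\ge1/2$, where $y\in M_r(0)$ and $|y|\le C\eta r^\kappa$. Since $\eta$ is
arbitrary, \eqref{eq:claim} fails.
\end{proof}

In the second example, the jumps of $Z^1$ push the process away from an axis while keeping its
transversal part on a complex line. The other noises are too weak to erase the memory of that line.

\begin{proof}[Proof of (2)]
Write $x=(x_1,z)$ with $z=(z',z'')\in\mathbb{C}^2=\R^4$, and put $n(z)=(\eps^2+|z|^2)^{1/2}$. Fix
$\chi\in C_c^\infty(\R^4)$ which equals $1$ on the unit ball. Define $A_\eps$ by
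\[
a_1(x)=(1,v(z)),\qquad v(z)=\chi(z)\,n(z)^{\gamma-1}\,iz,\qquad a_j=e_j\quad(j\ge2).
\]
Its inverse is obtained by replacing $v$ with $-v$. The bounds $|v|\le C|z|^\gamma$ and
$|Dv|\le C|z|^{\gamma-1}$ show that $v$ is bounded in $C^\gamma$ uniformly in $\eps$. Each $A_\eps$
is bounded and Lipschitz, so the stochastic equation has a unique solution. Every solution of the
martingale problem is the law of a weak solution of that equation \cite{Ku}. Hence (iii) holds.

On functions of $z$ alone, and for $|z|\le1$, we have $\LL=L_1+L'$, where
$L'=\sum_{j\ge2}\Delta_j^{e_j}$ and
\[
L_1g(z)=n(z)^{(\gamma-1)\alpha_1}\int_0^\infty
\big[g((1+it)z)+g((1-it)z)-2g(z)\big]\,\nu_1(dt).
\]
By hypothesis, $p:=(1-\gamma)\alpha_1-\alpha_2$ is positive. For $3\eps<R\le1$ let
\[
F(z)=\frac{|z'|^2}{n(z)^2},\qquad W(z)=1-\exp\big(-(n(z)/R)^p\big),\qquad
D=\{x:\eps<|z|<R\}.
\]
The constants below depend neither on $\eps$ nor on $R$. Both $F$ and $W$ belong to $C_b^2$, take
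values in $[0,1]$, and have second derivatives bounded by $C|z|^{-2}$. Splitting the integrals at
$t=|z|/2$, we get
\[
|L'F(z)|+|L'W(z)|\le C|z|^{-\alpha_2}.
\]
Neither $F$ nor $W$ decreases when $z$ is multiplied by $1\pm it$. In particular $L_1F\ge0$. If
$x\in D$ and $t\ge1$, then $n((1\pm it)z)^2\ge\frac32n(z)^2$ and $n(z)\le\sqrt2R$, so $W$ increases
by at least $c(n(z)/R)^p$. Consequently
\[
L_1W(z)\ge cR^{-p}n(z)^{-\alpha_2}\ge cR^{-p}|z|^{-\alpha_2}\qquad\text{in }D .
\]
We can therefore fix a small $R$, independent of $\eps$, such that $\LL(F+W/10)\ge1$ in $D$.

Let $x_\eps$ be the point with $x_1=0$ and $z=(3\eps,0)$, where $F=9/10$. By Dynkin's formula,
$\tau_D$ is finite $\PP^{x_\eps}$-almost surely and $\E^{x_\eps}F(X_{\tau_D})\ge8/10$. Hence
$F(X_{\tau_D})>1/2$ with probability at least $3/5$. On this event the exit point satisfies
$|z'|^2>\eps^2+|z''|^2$. It then has $|z|>\eps$, so it lies outside the cylinder $Q=\{|z|<R\}$. The
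function
\[
h_\eps(x)=\PP^x\big(\tau_Q<\infty,\ X_{\tau_Q}\in\{|z'|>|z''|\}\big)
\]
is harmonic in $Q$, and we have shown that $h_\eps(x_\eps)\ge3/5$. Exchanging the roles of $z'$ and
$z''$ gives $h_\eps(y_\eps)\le2/5$ at the point $y_\eps$ with $x_1=0$ and $z=(0,3\eps)$. Finally,
choose $r$ so small that $M_r^2(0)\subset Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCI} G. Barles, E. Chasseigne, A. Ciomaga and C. Imbert,
\emph{Lipschitz regularity of solutions for mixed integro-differential equations},
J. Differential Equations 252 (2012), 6012--6060.

\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert,
\emph{H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations},
J. Eur. Math. Soc. 13 (2011), 1--26.

\bibitem{BC1} R. F. Bass and Z.-Q. Chen,
\emph{Systems of equations driven by stable processes},
Probab. Theory Related Fields 134 (2006), 175--214.

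\bibitem{BC2} R. F. Bass and Z.-Q. Chen,
\emph{Regularity of harmonic functions for a class of singular stable-like processes},
Math. Z. 266 (2010), 489--503.

\bibitem{BL} R. F. Bass and D. A. Levin,
\emph{Harnack inequalities for jump processes},
Potential Anal. 17 (2002), 375--388.

\bibitem{CS} L. Caffarelli and L. Silvestre,
\emph{Regularity theory for fully nonlinear integro-differential equations},
Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{Ch} J. Chaker,
\emph{Regularity of solutions to anisotropic nonlocal equations}, arXiv:1607.08135.

\bibitem{Ch2} J. Chaker,
\emph{The martingale problem for a class of nonlocal operators of diagonal type}, arXiv:1802.05888.

\bibitem{CHZ} Z.-Q. Chen, Z. Hao and X. Zhang,
\emph{H\"older regularity and gradient estimates for SDEs driven by cylindrical $\alpha$-stable processes},
Electron. J. Probab. 25 (2020), paper no.~137.

\bibitem{EK} S. N. Ethier and T. G. Kurtz,
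\emph{Markov Processes: Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{IL} H. Ishii and P.-L. Lions,
\emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations 83 (1990), 26--78.

\bibitem{KS} N. V. Krylov and M. V. Safonov,
\emph{An estimate for the probability of a diffusion process hitting a set of positive measure},
Dokl. Akad. Nauk SSSR 245 (1979), 18--20.

\bibitem{KKR} T. Kulczycki, A. Kulik and M. Ryznar,
\emph{On weak solution of SDE driven by inhomogeneous singular L\'evy noise}, arXiv:2104.08129.

\bibitem{Ku} T. G. Kurtz,
\emph{Equivalence of stochastic equations and martingale problems},
in: Stochastic Analysis 2010, Springer, 2011, 113--130.

\bibitem{LiW} M. Liang and J. Wang,
\emph{Spatial regularity of semigroups generated by L\'evy type operators}, arXiv:1804.03781.

\bibitem{LuW} D. Luo and J. Wang,
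\emph{Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises},
arXiv:1604.07206.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe,
\emph{Perturbation of drift-type for L\'evy processes},
J. Math. Kyoto Univ. 14 (1974), 73--92.

\end{thebibliography}

\end{document}
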